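\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{ex}[thm]{Example}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{A classification theorem on regular quantizations of horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arezzo, Loi and Zuddas conjectured that a K\"ahler metric on a compact manifold is homogeneous as soon as infinitely many of its multiples are balanced. We prove this for all smooth projective horospherical varieties, in any dimension and for any polarization. It is enough to assume that the coefficients of the Bergman expansion are constant. The proof turns the expansion into exact identities in a real parameter and evaluates them near zero, where they determine the moment polytope, the metric and the position of the colors in the Dynkin diagram.
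\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(L,h)$ be a positive Hermitian line bundle on a compact complex manifold $X$ of dimension $n$, with curvature form $\omega$. The {\it Bergman density} of $L^k$ is the function $\varepsilon_k=\sum|s_j|^2_{h^k}$, where $(s_j)$ is an $L^2$-orthonormal basis of $H^0(X,L^k)$. The metric $k\omega$ is {\it balanced} if $\varepsilon_k$ is constant. When this happens for every $k$ the quantization $(L,h)$ is called {\it regular}; this is the condition under which Cahen, Gutt and Rawnsley \cite{CGR} developed Berezin quantization on compact manifolds. The classification of regular quantizations is an open problem. The only compact examples known are flag manifolds with invariant metrics, and Arezzo, Loi and Zuddas \cite{ALZ} conjectured that $(X,\omega)$ is homogeneous whenever $k\omega$ is balanced for infinitely many $k$.

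They verified the conjecture for curves, for the classes of certain constant scalar curvature metrics on blow-ups, and for anticanonically polarized toric K\"ahler--Einstein manifolds of dimension at most four. Feng \cite{Fe} treated some projective bundles over Fano manifolds. Since balanced metrics are projectively induced, further cases follow from the recent classifications of projectively induced K\"ahler--Einstein metrics on surfaces \cite{CL}, on threefolds \cite{KE3} and on toric manifolds \cite{Hu}. Those classifications apply only when $c_1(L)$ is proportional to $c_1(X)$.

We solve the problem for {\it horospherical} varieties, that is, varieties on which a connected reductive group acts with an open orbit whose stabilizer contains a maximal unipotent subgroup. Recall that there is an asymptotic expansion $\varepsilon_k\sim\sum_{j\geq0}b_jk^{n-j}$ in the $C^\infty$ topology \cite{Ca,Ze}.

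\begin{thm}\label{thm:main}
Let $X$ be a smooth projective horospherical variety, $L$ an ample line bundle on $X$ and $\omega\in c_1(L)$ a K\"ahler form. The following are equivalent:
\begin{enumerate}
\item all the functions $b_j$ are constant;
\item $k\omega$ is balanced for infinitely many $k$;
\item $k\omega$ is balanced for every $k\geq1$;
\item $X$ is a flag manifold and the holomorphic isometries of $\omega$ act transitively.
\end{enumerate}
\end{thm}

No invariance and no Einstein condition is imposed on $\omega$. The class of horospherical varieties contains toric manifolds, homogeneous toric bundles over flag manifolds and odd symplectic Grassmannians. Many of its non-homogeneous members carry metrics of constant scalar curvature, so the condition on $b_1$ alone is not sufficient. As special cases we have:

\begin{cor}\label{cor:main}
On a smooth projective horospherical variety which is not a flag manifold, every integral K\"ahler form has only finitely many balanced multiples. A projective toric manifold admits a regular quantization if and only if it is a product of projective spaces.
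\end{cor}

We do not prove the conjecture for arbitrary $X$, and the group action is used throughout the proof. Compactness is also essential: the Simanca metric on the blow-up of $\C^2$ at the origin is toric and has a regular quantization \cite{CAL}.

In Section \ref{sec:setup} we collect the facts on horospherical varieties that we need and compute exactly the norms of highest weight sections. Section \ref{sec:ex} illustrates the three obstructions on which the proof rests. The moment polytope and the K\"ahler potential are determined in Section \ref{sec:polytope}. In Section \ref{sec:dynkin} we extract a condition on the Dynkin diagram and conclude.

\subsection{Notation}\label{ssec:notn}
We work over $\C$ and assume $n\geq1$. All $L^2$-norms are taken with respect to the probability measure $d\mu=\omega^n/\int_X\omega^n$. The Hilbert polynomial of $(X,L)$ is denoted by $\cP$, so that $\int\varepsilon_k\,d\mu=\cP(k)$ for $k\gg0$.

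For a connected reductive group $G$ we fix a maximal compact subgroup $K$, a maximal torus $T$ complexifying a maximal torus of $K$, and a Borel subgroup $B\supset T$. The unipotent radical of the opposite Borel subgroup is $U^-$, half the sum of the positive roots is $\rho$, and $V_\chi$ is the irreducible module of highest weight $\chi$. We write $(x)_j=x(x+1)\cdots(x+j-1)$, and $\N$ contains $0$.

\section{Setup and preliminary results}\label{sec:setup}

The implication (4)$\Rightarrow$(3) of Theorem \ref{thm:main} holds because $\varepsilon_k$ is invariant under the identity component of the isometry group. The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) follows from the expansion by induction on $j$ (see \cite[Section 2]{ALZ}). We have to prove (1)$\Rightarrow$(4).

Suppose that (1) holds. Integrating the expansion shows that $\sum b_jk^{n-j}=\cP(k)$. The function $b_1$ is a nonzero multiple of the scalar curvature \cite{Lu}, and $X$ is rational. By the theorem of Matsushima and Lichnerowicz \cite[Chapter 2]{Be}, $\Aut^0(X)$ is therefore reductive, and the identity component of the isometry group is a maximal compact subgroup of it.

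Let $G/H$ be the open orbit of $X$, with $H\supset U^-$. The normalizer $P^-$ of $H$ is parabolic, and the action of the torus $A=P^-/H$ by right translations extends to $X$. We may thus replace $G$ by $G'\times A$, where $G'$ is the simply connected cover of its derived group, and linearize $L$. Maximal compact subgroups of $\Aut^0(X)$ are conjugate, so after pulling back by an automorphism we are in the following situation.

\begin{ass}\label{ass:setup}
$X$ is a smooth projective horospherical variety under $G=G'\times A$, the metric $h$ is $K$-invariant, and
\begin{equation}\label{eq:asym}
\varepsilon_k=\cP(k)+O(k^{-\infty})\quad\mbox{in every $C^l$-norm.}
\end{equation}
\end{ass}

Since $\omega$ has constant scalar curvature, $h$ is real analytic.

We recall the combinatorial description of $(X,L)$, following \cite{Br,Pa1,Ti}. Let $I$ be the set of simple roots of the Levi subgroup of $P^-$, let $\cR$ be the set of the other simple roots, and let $\Phi$ be the set of positive roots whose support meets $\cR$. The weights of the rational $B$-eigenfunctions on $X$ form a lattice $M$ of rank $r$, which restricts isomorphically onto the character group of the central factor $A$.

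The set $\cD$ of $B$-stable prime divisors consists of the $G$-stable ones and of the {\it colors} $D_\alpha$, $\alpha\in\cR$, which come from the Schubert divisors of $G/P^-$. We identify $\alpha$ with $D_\alpha$. The order of vanishing along $D\in\cD$ defines an element $\nu_D\in M^\vee$. A $B$-eigenfunction or $B$-eigensection of weight $\chi$ has order $\langle\chi,\alpha^\vee\rangle$ along $D_\alpha$, and $\langle\chi,\alpha^\vee\rangle=0$ for $\alpha\in I$.

Fix a $B$-eigensection of $L$, with weight $\chi_0$ and divisor $\sum l_DD$, and set $\ell_D(\chi)=l_D+\langle\chi-\chi_0,\nu_D\rangle$. The {\it moment polytope} is
$$Q=\{\chi\in\chi_0+M_\R:\ \ell_D(\chi)\geq0\mbox{ for all }D\in\cD\}.$$
Its normal fan is the fan of $X$, and $H^0(X,L^k)=\bigoplus V_\chi$, the sum being over $\chi\in kQ\cap(k\chi_0+M)$. For these weights $\dim V_\chi=W(\chi)$, where
$$W(\chi):=\prod_{\beta\in\Phi}\frac{\langle\chi+\rho,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle}.$$
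For a vertex $v$ of $Q$ put $\cD_v=\{D:\ell_D(v)=0\}$ and $\cR_v=\cR\cap\cD_v$. These sets define the maximal colored cones of $X$. We use three known facts. The first two are the smoothness criterion \cite[Section 2]{Pa1}. The third is the statement that $B$-stable pairs with coefficients in $[0,1)$ are klt \cite{Pa3}.
\begin{itemize}
\item[(H1)] The family $(\nu_D)_{D\in\cD_v}$ is a $\Z$-basis of $M^\vee$.
\item[(H2)] A connected component of the Dynkin diagram of $I\cup\cR_v$ contains at most one element of $\cR_v$. If it contains one, it has type ${\rm A}$ or ${\rm C}$, and that element is the node of a standard representation.
\item[(H3)] If $g_D$ is a local equation of $D$ and $e_D>-1$ for all $D\in\cD$, then $\prod|g_D|^{2e_D}$ is locally integrable.
\end{itemize}

\begin{notn}\label{notn:vertex}
Given a vertex $v$, write $\cD_v=\{D_1,\dots,D_r\}$. Let $m_1,\dots,m_r\in M$ be the basis dual to $(\nu_{D_j})$, and let $t_j$ be a $B$-eigenfunction of weight $m_j$. Let $s_v\in H^0(X,L)$ be a highest weight vector of weight $v$, and set
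$$U_v=\{s_v\neq0\}=X\setminus\bigcup_{D\notin\cD_v}D,\qquad u=|s_v|_h^2.$$
The highest weight vectors of $H^0(X,L^k)$ are the multiples of the sections $t^ds_v^k$, for those $d\in\N^r$ such that $kv+\sum d_jm_j\in kQ$. Any given $d$ occurs for $k\gg0$.
\end{notn}

\begin{lem}\label{lem:morse}
The function $\varphi=-\log u$ is proper on $U_v$ and has a single critical point $x_v$, which is a nondegenerate minimum.
\end{lem}

\begin{proof}
Properness is clear. The $T$-weights of $\C[U_v]=\bigcup_ks_v^{-k}H^0(X,L^k)$ have the form $\sum d_jm_j-\xi$, with $d\in\N^r$ and $\xi$ a sum of positive roots. Choose a cocharacter $\gamma$ of $T$ which is negative on the positive roots. By adding a central cocharacter we can make it positive on every $m_j$. It then grades $\C[U_v]$ nonnegatively, with only the constants in degree zero. Replacing $\gamma$ by its inverse if necessary, $\gamma(z)x$ converges to one point $x_v$ as $z\to0$, for all $x\in U_v$.

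The function $\varphi$ is strictly plurisubharmonic and $\gamma(S^1)$-invariant. For $x\neq x_v$ the function $s\mapsto\varphi(\gamma(e^s)x)$ is thus strictly convex and bounded as $s\to-\infty$, so it has positive derivative. The weights of $\gamma$ at $x_v$ all have the same sign, so the Taylor series of $\varphi-\varphi(x_v)$ starts with the Levi form.
\end{proof}

We normalize $s_v$ by $u(x_v)=1$, so that $0\leq u\leq1$.

Identify $A$ with the fiber $P^-/H\subset G/H$. Its points are fixed by $U^-$, so in each $V_\chi$ the weight vectors other than the highest one vanish on $A$. It follows that the closure $\bar A$ of $A$ in $U_v$ is an affine space with coordinates $t_1,\dots,t_r$ and origin $x_v$. On $\bar A$ we may write
$$u^{-1}=F(y_1,\dots,y_r),\qquad y_j=|t_j|^2,$$
where $F$ is analytic, $F(0)=1$ and $\partial_jF(0)>0$. For $d\in\N^r$ and $\lambda\in\R$ define
$$N_d(\lambda)=\int_X|t^d|^2u^\lambda\,d\mu\in(0,\infty],\qquad F^\lambda=\sum_dc_d(\lambda)\,y^d.$$
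Here $c_d$ is a polynomial of degree $|d|$, and $N_d(\lambda)$ is finite for $\lambda\gg0$.

The integral $N_d(k)$ can be written on the polytope. The open orbit is $K\cdot A$, and the moment map sends a point of $A$ to
\begin{equation}\label{eq:moment}
\chi=v+\sum_j\big(y_j\,\partial_j\log F\big)\,m_j.
\end{equation}
This identifies the space of $K$-orbits in $G/H$ with the interior of $Q$. The image of $\mu$ is the Duistermaat--Heckman measure $p(\chi)\,d\chi$, where $p$ is a positive multiple of $\prod_{\beta\in\Phi}\langle\chi,\beta^\vee\rangle$ (see \cite[Section 4]{Do}). By Schur orthogonality, the mean of the squared norm of a highest weight section over the $K$-orbit of a point of $A$ is its value at that point divided by the dimension of the module. Hence
\begin{equation}\label{eq:DH}
N_d(k)=\frac{1}{W\big(kv+\sum d_jm_j\big)}\int_Qy^dF^{-k}\,p(\chi)\,d\chi\qquad\mbox{for integers }k\gg0.
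\end{equation}

The next result is the only place where the full strength of (\ref{eq:asym}) is used.

\begin{prop}\label{prop:exact}
Under Assumptions \ref{ass:setup}, let $\lambda_d=\inf\{\lambda:N_d(\lambda)<\infty\}$. Then
\begin{equation}\label{eq:exact}
N_d(\lambda)=\frac{1}{\cP(\lambda)\,c_d(\lambda)}\qquad\mbox{for all real }\lambda>\lambda_d.
\end{equation}
Moreover $\cP(0)=1$ and $\cP\geq1$ on $[0,\infty)$, and
\begin{equation}\label{eq:first}
\int_X|t_j|^2u^\lambda\,d\mu\leq\frac{1}{\partial_jF(0)\,\lambda}\qquad\mbox{for all }\lambda>0.
\end{equation}
\end{prop}

\begin{proof}
The modules $V_\chi\subset H^0(X,L^k)$ are pairwise orthogonal, and so are their weight spaces. Therefore $\varepsilon_kF^k=\sum_dy^d/N_d(k)$ on $\bar A$. Comparing Taylor coefficients at $x_v$ and using (\ref{eq:asym}), we get $1/N_d(k)=\cP(k)c_d(k)+O(k^{-\infty})$ for each $d$. Thus the two sides of (\ref{eq:exact}) have the same asymptotic expansion at $+\infty$ along the integers.

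Pushing $|t^d|^2d\mu$ forward by $\varphi$ gives
$$N_d(\lambda)=\int_0^\infty e^{-\lambda s}f(s)\,ds,\qquad f\geq0.$$
By Lemma \ref{lem:morse}, $\varphi$ is a proper analytic submersion over $(0,\infty)$, so $f$ is analytic there. Near $x_v$ there are analytic coordinates in which $\varphi$ is the squared norm of $\R^{2n}$. For small $s$, then, $f(s)$ is $s^{n-1}$ times the mean of an analytic function on the sphere of radius $\sqrt s$, and this is a convergent power series in $s$. So $f$ is analytic on $[0,\infty)$, and Watson's lemma gives $N_d(\lambda)\sim\sum_if^{(i)}(0)\lambda^{-i-1}$.

The rational function $1/(\cP c_d)$ vanishes at infinity, so it is the Laplace transform of an exponential polynomial $f_0$. The equality of the expansions says that $f$ and $f_0$ have the same Taylor series at $0$. Hence $f=f_0$, and (\ref{eq:exact}) holds for $\lambda\gg0$. By analytic continuation it holds for $\lambda>\lambda_d$.

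For $d=0$ we have $c_0=1$, $N_0\leq1$ on $[0,\infty)$ and $N_0(\lambda)\to1$ as $\lambda\downarrow0$. This gives the assertions on $\cP$. If $t^d=t_j$, then $c_d=\partial_jF(0)\lambda$, so the right hand side of (\ref{eq:exact}) has no pole in $(0,\infty)$. By Landau's theorem, the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point of the transform \cite[Chapter II]{Wi}. Thus $\lambda_d\leq0$, and (\ref{eq:first}) follows.
\end{proof}

Inequality (\ref{eq:first}) will be compared with a lower bound. We say that two distinct divisors of $\cD$ {\it cross} if they have a common point lying on no other divisor of $\cD$.

\begin{lem}\label{lem:cross}
Let $D,D'\in\cD$ be distinct.
\begin{enumerate}
\item If one of them is a color, or if both belong to $\cD_w$ for some vertex $w$, then they cross.
\item If they cross and $t^d$ has poles along both, there is $c>0$ such that $N_d(\lambda)\geq c/\lambda^2$ for $0<\lambda\leq1$.
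\end{enumerate}
\end{lem}

\begin{proof}
The divisors of $\cD$ through $x_w$ are those of $\cD_w$. They have normal crossings at $x_w$, because their equations restrict to coordinates on $\bar A$. Now suppose that $D=D_\alpha$. The projection $G/H\to G/P^-$ extends equivariantly to the union of the orbits of codimension at most one, and there the colors are the inverse images of the Schubert divisors. The point $s_\alpha P^-$ lies only on the Schubert divisor of $\alpha$, and $s_\alpha s_{\alpha'}P^-$ lies only on those of $\alpha$ and $\alpha'$. If $D'$ is $G$-stable, take a point of its dense orbit over $s_\alpha P^-$. If $D'=D_{\alpha'}$, take a point of $G/H$ over $s_\alpha s_{\alpha'}P^-$. This proves (1).

For (2), let $g_1,g_2$ be local equations of $D,D'$ at a point as in the definition. Near that point $|t^d|^2u^\lambda\geq c\,|g_1g_2|^{2a\lambda-2}$ for some $a,c>0$. Complete $(g_1,g_2)$ to a finite map germ to $(\C^n,0)$. This map is open and has bounded Jacobian. So $N_d(\lambda)$ is at least a constant times the integral of $|z_1z_2|^{2a\lambda-2}$ over a small polydisc, which is of order $\lambda^{-2}$.
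\end{proof}

\section{Examples}\label{sec:ex}

A non-homogeneous variety will be excluded for one of three reasons. The following examples, which are not used in the proofs, show that each of them occurs.

\begin{ex}\label{ex:F1}\textbf{Coordinates with two poles.}
Let $X$ be the blow-up of $\P^2$ at a torus fixed point, and let $U_v$ be a standard affine chart of $\P^2$ not containing that point. One of the two coordinates has poles along the exceptional curve and along the strict transform of the line at infinity. These curves cross, so Lemma \ref{lem:cross} contradicts (\ref{eq:first}).
\end{ex}

\begin{ex}\label{ex:flag}\textbf{A singular weight.}
Let $X\subset\P^2\times\P^3$ be the divisor $w_1z_1+w_2z_2+w_3z_3=0$, where $z_0,\dots,z_3$ are the coordinates of $\P^3$. It is horospherical of rank one under $\SL_3\times\C^*$. Its $B$-stable divisors are $\{z_0=0\}$, $D_{\alpha_1}=\{z_1=0\}$ and $D_{\alpha_2}=\{w_3=0\}$. The functions $t_1$ at the two vertices are $(z_1/z_0)^{\pm1}$, and each has a single simple pole. However, if $m_1$ is the weight of $z_1/z_0$, then $\rho-2m_1$ is orthogonal to $\alpha_1^\vee+\alpha_2^\vee$. This is forbidden by Proposition \ref{prop:regular}.

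The same happens for the complete intersection $w\cdot z=w'\cdot z'=0$ in $\P^2\times\P^2\times\P^5$, whose automorphism group is reductive.
\end{ex}

\begin{ex}\label{ex:rho1}\textbf{Picard number one.}
Pasquier \cite[Theorem 0.1]{Pa2} proved that a smooth projective horospherical variety of Picard number one is either homogeneous or has a non-reductive automorphism group. The second case, which includes the non-homogeneous odd symplectic Grassmannians, is excluded by the theorem of Matsushima and Lichnerowicz.
\end{ex}

\section{The moment polytope and the potential}\label{sec:polytope}

In this section we show that, under Assumptions \ref{ass:setup}, the data $Q$ and $F$ are those of a product of projective spaces.

\begin{prop}\label{prop:onepole}
For every vertex $v$ and every $j$ there is a divisor $E\in\cD\setminus\cD_v$ such that $\Div t_j=D_j-E$.
\end{prop}

\begin{proof}
Let $\cD^-=\{D:\langle m_j,\nu_D\rangle<0\}$ be the set of poles of $t_j$, which is not empty. The poles are simple, since otherwise the integral in (\ref{eq:first}) would diverge for small $\lambda>0$. By (\ref{eq:first}) and Lemma \ref{lem:cross}(2), no two elements of $\cD^-$ cross.

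Suppose that $\cD^-$ has at least two elements. By Lemma \ref{lem:cross}(1) it contains no color. Its elements then correspond bijectively to the rays of the fan of $X$ lying in the half-space $\{m_j<0\}$. The fan is complete, so the open stars of these rays cover the half-space. The half-space is connected, so two of the stars meet. The two corresponding rays lie in a common maximal cone, and their divisors cross by Lemma \ref{lem:cross}(1), a contradiction. Hence the polar divisor of $t_j$ is prime.

The edge of $Q$ leaving $v$ in the direction $m_j$ ends at a vertex $w$, and $-m_j$ belongs to the basis attached to $w$. The same argument at $w$ shows that the zero divisor of $t_j$ is prime, so it equals $D_j$.
\end{proof}

\begin{notn}\label{notn:blocks}
Write $\cD\setminus\cD_v=\{E_1,\dots,E_q\}$ and $\Div s_v=\sum a_iE_i$, with $a_i>0$. Set
$$J_i=\{j:\Div t_j=D_j-E_i\},\qquad \Delta_i=\{E_i\}\cup\{D_j:j\in J_i\},\qquad |d|_i=\sum_{j\in J_i}d_j.$$
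We call the sets $\Delta_i$ {\it blocks}, and say that $\Delta_i$ is {\it trivial} if $J_i=\emptyset$.
\end{notn}

By Proposition \ref{prop:onepole} the blocks form a partition of $\cD$, and $\sum_{D\in\Delta_i}\nu_D=0$. Hence $\sum_{D\in\Delta_i}\ell_D=a_i$, and $Q$ is a product of simplices, one for each nontrivial block. The blocks are the linear equivalence classes in $\cD$, so they do not depend on $v$. The sets $\cD_w$ attached to the vertices are exactly those obtained from $\cD$ by deleting one element of each block. The element of a trivial block has $\nu_D=0$, so it is a color.

In particular the nef and pseudoeffective cones of $X$ coincide. Horospherical varieties with this property were studied by Li \cite{Li}; as Example \ref{ex:flag} shows, they need not be products.

\begin{prop}\label{prop:potential}
After rescaling the functions $t_j$,
$$F=\prod_{i=1}^q\Big(1+\sum_{j\in J_i}y_j\Big)^{a_i}.$$
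\end{prop}

\begin{proof}
Call $F_0$ the right hand side, and rescale so that $F$ and $F_0$ have the same linear term. The coefficient of $y^d$ in $F_0^\lambda$ is
$$c^0_d(\lambda)=\frac1{d!}\prod_{i=1}^q a_i\lambda\,(a_i\lambda-1)\cdots(a_i\lambda-|d|_i+1).$$
Suppose that $F\neq F_0$. By analyticity the Taylor series of $\log F-\log F_0$ is nonzero. Let $\kappa y^d$ be a nonzero term of it of least degree. Then $|d|\geq2$ and
\begin{equation}\label{eq:kappa}
c_d(\lambda)=c^0_d(\lambda)+\kappa\lambda.
\end{equation}

Put $\lambda_*=\max_i(|d|_i-1)/a_i\geq0$. Locally $|t^d|^2u^\lambda$ is, up to a positive continuous factor, $\prod_j|g_{D_j}|^{2d_j}\prod_i|g_{E_i}|^{2(a_i\lambda-|d|_i)}$. By (H3), $N_d(\lambda)$ is finite for $\lambda>\lambda_*$, so (\ref{eq:exact}) holds in this range. At $\lambda=\lambda_*$ one of the exponents $a_i\lambda-|d|_i$ equals $-1$, so $N_d(\lambda)\to\infty$ as $\lambda\downarrow\lambda_*$. Since $\cP(\lambda_*)\neq0$, we get $c_d(\lambda_*)=0$. Also $c_d^0(\lambda_*)=0$. If $\lambda_*>0$, this contradicts (\ref{eq:kappa}).

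If $\lambda_*=0$, then $|d|_i\leq1$ for all $i$, with equality for at least two indices $i\neq i'$. The blocks $\Delta_i$ and $\Delta_{i'}$ are nontrivial, so $E_i$ and $E_{i'}$ belong to a common $\cD_w$. Lemma \ref{lem:cross} gives $N_d(\lambda)\geq c/\lambda^2$, and therefore $\lambda^2$ divides $c_d$. It also divides $c^0_d$, which again contradicts (\ref{eq:kappa}).
\end{proof}

\section{The Dynkin diagram}\label{sec:dynkin}

Now that $F$ is known, (\ref{eq:DH}) and (\ref{eq:exact}) become a relation between the Weyl polynomial $W$ and its leading part $p$. We evaluate it at $k=0$.

\subsection{Determining the position of the colors}\label{ssec:colors}
For $\alpha\in\cR$ let $\Gamma_\alpha$ be the connected component of $I\cup\{\alpha\}$ containing $\alpha$, and let $e(D_\alpha)$ be the number of positive roots of $\Gamma_\alpha$ whose support contains $\alpha$. For a $G$-stable divisor $D$ put $e(D)=0$.

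\begin{prop}\label{prop:regular}
For a vertex $v$, set $e_j=e(D_j)$ and $\delta_v=\sum_j(e_j+1)m_j$. Then $\langle\rho-\delta_v,\beta^\vee\rangle\neq0$ for every $\beta\in\Phi$.
\end{prop}

\begin{proof}
Use on $Q$ the coordinates $\tau_j=\ell_{D_j}/a_i$, for $j\in J_i$. By (\ref{eq:moment}) and Proposition \ref{prop:potential} we have $\tau_j=y_j/(1+\sum_{l\in J_i}y_l)$, so that
$$y^dF^{-k}=\tau^d\prod_i\Big(1-\sum_{j\in J_i}\tau_j\Big)^{ka_i-|d|_i},\qquad c_d(k)=\frac1{d!}\prod_i\frac{(ka_i)!}{(ka_i-|d|_i)!}.$$
Write $p(\chi)\,d\chi=\sum_{g\in\N^r}p_g\tau^g\,d\tau$. Substituting in (\ref{eq:DH}) and (\ref{eq:exact}), and computing the Dirichlet integrals over the simplices, we obtain
\begin{equation}\label{eq:dirichlet}
W\Big(kv+\sum_jd_jm_j\Big)=\cP(k)\sum_gp_g\,\frac{\prod_j(d_j+1)_{g_j}}{\prod_i(ka_i+1)_{|g|_i+|J_i|}}.
\end{equation}
This holds for all $d\in\N^r$ and all integers $k$ large with respect to $d$. Such pairs are Zariski dense, so (\ref{eq:dirichlet}) is an identity of rational functions of $(k,d)$. The denominators do not vanish at $k=0$, and $\cP(0)=1$.

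A factor $\langle\chi,\beta^\vee\rangle$ of $p$ vanishes at $v$ exactly when $\beta$ is supported in $I\cup\cR_v$. By (H2) such a $\beta$ is a root of $\Gamma_\alpha$ for a single $\alpha\in\cR_v$, and the factor is a nonzero multiple of the coordinate $\tau_j$ with $D_j=D_\alpha$. Thus $p$ is the product of $\tau^e$, where $e=(e_1,\dots,e_r)$, with a polynomial that does not vanish at the origin. In other words $p_e\neq0$, and $p_g=0$ unless $g_j\geq e_j$ for all $j$.

Take $k=0$ and $d_j=-e_j-1$ in (\ref{eq:dirichlet}). The number $(-e_j)_{g_j}$ vanishes for $g_j>e_j$ and is nonzero for $g_j=e_j$. So the term $g=e$ is the only nonzero term of the sum, and $W(-\delta_v)\neq0$.
\end{proof}

Call two distinct colors {\it linked} if they are joined in the Dynkin diagram by a path all of whose interior nodes lie in $I$.

\begin{lem}\label{lem:linked}
If $\alpha$ belongs to a nontrivial block and $\alpha'$ is linked to $\alpha$, then $\alpha'$ belongs to the same block.
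\end{lem}

\begin{proof}
Suppose that $\alpha'$ lies in another nontrivial block. Then some $\cR_v$ contains both $\alpha$ and $\alpha'$, against (H2).

Suppose that the block of $\alpha'$ is trivial, and choose $v$ with $\alpha\in\cR_v$. Put $e=e(D_\alpha)$. The coroots of $I\cup\{\alpha'\}$ vanish on $M$, while $\langle\delta_v,\alpha^\vee\rangle=e+1$. By (H2), either $\Gamma_\alpha$ has type ${\rm A}_l$ and $e=l$, or it has type ${\rm C}_l$ and $e=2l-1$; in both cases $\alpha$ is its first node. The coroots of $\Gamma_\alpha$ form a system of type ${\rm A}_l$ or ${\rm B}_l$, whose highest element $\theta^\vee$ has height $e$ and contains $\alpha^\vee$ with coefficient one. The support of $\theta^\vee$ is all of $\Gamma_\alpha$, and $\alpha'$ is adjacent to $\Gamma_\alpha$. Hence $\langle\alpha',\theta^\vee\rangle<0$, and $\beta^\vee=\theta^\vee+\alpha'^\vee$ is the coroot of some $\beta\in\Phi$. It has height $e+1$, so
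$$\langle\rho-\delta_v,\beta^\vee\rangle=(e+1)-(e+1)=0,$$
contradicting Proposition \ref{prop:regular}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Number the blocks so that $\Delta_1,\dots,\Delta_s$ are the nontrivial ones. Any two colors of a simple factor of $G'$ are connected by a chain of linked colors. By Lemma \ref{lem:linked}, either all the colors of the factor lie in trivial blocks, or they all lie in one nontrivial block. We can therefore write $G'=G_0\times G_1\times\dots\times G_s$, in such a way that the colors of $G_0$ are those in trivial blocks and the colors of $G_i$, for $i\geq1$, are those in $\Delta_i$.

Let $M_i\subset M$ be spanned by the $m_j$ with $j\in J_i$, and let $A=A_1\times\dots\times A_s$ be the decomposition corresponding to $M=\bigoplus M_i$. By Proposition \ref{prop:onepole}, $M_i$ is orthogonal to the simple coroots of $G_{i'}$ for every $i'\neq i$. So $M_i$ consists of weights of $G_i\times A_i$. The subgroup $H$ is the common kernel in $P^-$ of the characters in $M$. Hence $G/H$ is the product of a flag manifold $X_0$ of $G_0$ and of horospherical homogeneous spaces of the groups $G_i\times A_i$.

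By the description of the sets $\cD_w$ in Section \ref{sec:polytope}, the colored fan of $X$ splits accordingly. An embedding is determined by its colored fan (see \cite{Ti}), and therefore
$$X\cong X_0\times X_1\times\dots\times X_s.$$
For $i\geq1$ the variety $X_i$ is smooth, projective and horospherical. It has rank $|J_i|$ and $|J_i|+1$ Borel-stable prime divisors, so its Picard number is one.

The group $\Aut^0(X)=\prod_i\Aut^0(X_i)$ is reductive. By Pasquier's theorem, recalled in Example \ref{ex:rho1}, each $X_i$ is homogeneous. Thus $X$ is a flag manifold, and a maximal compact subgroup of $\Aut^0(X)$ acts transitively on it. The identity component of the isometry group of $\omega$ is such a subgroup. This proves (1)$\Rightarrow$(4).\qed

\medskip
The first assertion of Corollary \ref{cor:main} is the implication (2)$\Rightarrow$(4). For the second, a toric manifold with a regular quantization has a product of standard simplices, each dilated by an integer, as moment polytope by Proposition \ref{prop:onepole}. It is therefore a product of projective spaces. The converse is (4)$\Rightarrow$(3).

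\end{document}
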